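\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sing}{\operatorname{Sing}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bounded groups of Cremona transformations]{Finitely generated groups of algebraic plane Cremona transformations are bounded: a proof by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lonjou, Przytycki, and Urech showed that a finitely generated group of algebraic plane Cremona transformations has bounded degree. We give a short proof of this theorem, over any field, and of their fixed-point theorem for restricted products. Their case analysis and their use of dynamics over local fields are replaced by one commutator computation in a congruence subgroup.
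\end{abstract}

\maketitle

\section{Introduction}

Let $\Cr_2(k)$ denote the plane Cremona group over a field $k$, whose elements are the birational self-maps of $\p^2$. Each $f\in\Cr_2(k)$ is given by three coprime homogeneous polynomials, and their common degree is the \emph{degree} $\deg(f)$. A subgroup of $\Cr_2(k)$ is \emph{bounded} if the function $\deg$ is bounded on it, and $f$ is \emph{algebraic} if $\langle f\rangle$ is bounded. The purpose of this article is to give a simpler proof of the following theorem of Lonjou, Przytycki, and Urech, which settled a question of Favre \cite[Question~1]{Favre}.

\begin{theorem}[{\cite[Theorem~1.1]{LPU}}]\label{thm:main}
Over any field $k$, a finitely generated subgroup $G<\Cr_2(k)$ all of whose elements are algebraic is bounded.
\end{theorem}

\begin{remark}\label{rem:field}
Extending the field does not change degrees, so from now on $k$ is algebraically closed. Since $\deg(fg)\leq\deg(f)\deg(g)$, we are also free to conjugate $G$ in $\Cr_2(k)$.
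\end{remark}

\begin{remark}\label{rem:Cantat}
The \emph{Jonqui\`eres group} $J<\Cr_2(k)$ consists of the maps that permute the lines $x=\mathrm{const}$ in affine coordinates $(x,y)$. Our starting point, as in \cite{LPU}, is the following earlier result of Cantat: \emph{a finitely generated subgroup of $\Cr_2(k)$ all of whose elements are algebraic is bounded or conjugate into $J$}. See \cite[Proposition~6.14]{Cantat}, and \cite{Lamy} for arbitrary characteristic. What Favre's question left open, and what has to be proved, is thus the case $G<J$.
\end{remark}

This case is a fixed-point problem, for which we use the vocabulary of \cite{LPU}.

\begin{defin}\label{def:decent}
An action of a group on a set is \emph{purely elliptic} if every element has a fixed point. It is \emph{decent} if a global fixed point exists for
\begin{itemize}
\item every subgroup that has a finite orbit, and
\item every finitely generated subgroup whose action is purely elliptic.
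\end{itemize}
\end{defin}

\subsection{Decent actions}
Throughout, $P=\p^1(k)$. Let $\{X_p\}_{p\in P}$ be a family of sets with base-points $o_p\in X_p$. Its \emph{restricted product} $\X$ consists of the families $z=\{z_p\}_{p\in P}$ with $z_p\in X_p$ that differ from $o=\{o_p\}_{p\in P}$ in only finitely many coordinates.

An \emph{action over $P$} of a group $G$ is a homomorphism $\hbar\colon G\to\PGL_2(k)$, through which $G$ acts on $P$, together with an action of $G$ on $\bigsqcup_pX_p$ such that each $g\in G$ satisfies $gX_p=X_{gp}$ for all $p$, and $go_p=o_{gp}$ for all but finitely many $p$. Then $G$ acts on $\X$ by $(gz)_{gp}=gz_p$.

\begin{theorem}\label{thm:decent}
Consider an action over $P$ of a group $G$, such that the stabiliser $G_p$ of each $p\in P$ acts decently on $X_p$. Then the action of $G$ on $\X$ is decent.
\end{theorem}

This is \cite[Theorem~1.10]{LPU}, phrased without wreath products. To obtain the statement given there, take all the $X_p$ equal to one pointed set with a decent action of a group $G_0$, and let $G$ be the subgroup of $G_0\wr_P\PGL_2(k)$ preserving $\X$.

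In Section~\ref{sec:Jon} we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:decent}, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:decent}. Besides Remark~\ref{rem:Cantat}, we rely only on the textbook facts listed in Section~\ref{sec:prelim}.

\subsection{Comparison with earlier work}
The proof of Theorem~\ref{thm:decent} in \cite{LPU} depends on the type of $\hbar(G)$. If this group contains a semisimple element of infinite order, one passes to a local field over which that element has north-south dynamics, and distinguishes further cases according to how $G$ moves its two fixed points. Otherwise, a structure theorem for linear groups shows that $\hbar(G)$ is virtually abelian, and abelian groups have their own argument. Karpinski \cite{Karpinski} has since extended the theorem to $P=\p^2(k)$, using the theorem for $\p^1(k)$ and, again, dynamics over local fields.

From \cite{LPU} we keep the framework and the first step. One takes a point $z\in\X$ fixed by an element $t$ with $\hbar(t)$ of infinite order, and uses that an element with a fixed point cannot fail to preserve $z$ over exactly one point of an infinite orbit. Lemma~\ref{lem:finite} and the first half of Lemma~\ref{lem:single} are versions of \cite[Lemma~4.2 and Remark~4.6]{LPU}, and the second half of Lemma~\ref{lem:single} is the easiest instance of their device of multiplying by a large power of $t$. We include the proofs.

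The new ingredient is Lemma~\ref{lem:congruence}. We choose a power $u$ of $t$ close to the identity in the sense of congruences. If $f$ lies in a fixed congruence subgroup, then the commutator of $u$ and $f$ is closer still. It therefore preserves a small congruence class in $P$, which $u$ moves off itself. This isolates a single point over which $f$ might fail to preserve $z$. The argument is the same whether $t$ is semisimple or unipotent and whether or not $\hbar(G)$ is abelian, and the fixed points of $t$ in $P$ need no separate treatment. The shrinking of commutators is an old idea, familiar from Jordan's theorem and the Zassenhaus lemma. Congruence subgroups over finitely generated rings go back to Mal'cev's proof of residual finiteness, and were applied to other questions on algebraic transformations in \cite{BL} and \cite{CX}.

The passage to Theorem~\ref{thm:main} is also shorter. In \cite{LPU}, the sets $X_p$ are trees built from blow-ups of conic bundles inside a cube complex. We use instead the classical trees of lattices \cite[Chapter~II]{Serre}, for which the degree can be read off from a determinant.

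\section{Preliminaries}\label{sec:prelim}

\subsection{Linear groups and rings}\label{sec:rings}
By Schur's theorem, a finitely generated torsion subgroup of $\GL_n(k)$ is finite, in any characteristic \cite[(9.9)]{Lam}. This applies to subgroups of $\PGL_2(k)$, which embeds in $\GL_3(k)$.

Let $R$ be a finitely generated subring of $k$ and let $\m$ be a maximal ideal of $R$. The field $R/\m$ is finite \cite[Chapter~7, Exercise~6]{AM}, and since $R$ is noetherian, so are all the rings $R/\m^j$. By Krull's theorem, $\bigcap_j\m^j=0$ \cite[Corollary~10.18]{AM}.

\subsection{Trees}\label{sec:trees}
We regard a simplicial tree as a metric space with edges of length~$1$, so fixed points need not be vertices. A group of automorphisms of a tree has a fixed point if it has a bounded orbit, or if it is finitely generated and purely elliptic (apply \cite[I.4.3 and I.6.5]{Serre} to the barycentric subdivision). In particular, actions on trees are decent.

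Let $K$ be a field with a discrete valuation $v$ and valuation ring $\OO$. The homothety classes of $\OO$-lattices in $K^2$ are the vertices of the \emph{Bruhat--Tits tree}, two classes being adjacent if they have representatives $L'\subset L$ with $L/L'$ of length $1$. For $A=(A_{ij})\in\GL_2(K)$, the distance from $[\OO^2]$ to $[A\OO^2]$ is the difference between the valuations of the two elementary divisors of $A$ \cite[II.1.1]{Serre}, that is,
\begin{equation}\label{eq:distance}
d\big([\OO^2],[A\OO^2]\big)=v(\det A)-2\min_{i,j}v(A_{ij}).
\end{equation}

\subsection{Restricted products}
Consider an action of $G$ over $P$. For a $G$-orbit $O\subset P$, the group $G$ also acts on the restricted product $\X_O$ of the family $\{X_p\}_{p\in O}$.

\begin{remark}\label{rem:spread}
If $O=Gp$ is finite and $G_p$ fixes $w_p\in X_p$, then the formula $w_{gp}=gw_p$ defines a fixed point of $G$ in $\X_O$.
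\end{remark}

\begin{remark}\label{rem:orbits}
Suppose that $G$ is finitely generated. For $p$ outside a finite set, all the generators satisfy $go_p=o_{gp}$, so $G$ fixes $o|_O$ for all but finitely many orbits $O$. Hence, if $G$ has a fixed point (respectively, a finite orbit) in each $\X_O$, then it has one in $\X$.
\end{remark}

\section{The Jonqui\`eres group}\label{sec:Jon}

Here we show that Theorem~\ref{thm:decent} implies Theorem~\ref{thm:main}. Let $K=k(x)$. For $p\in P$, let $v_p$ be the order of vanishing at $p$, with valuation ring $\OO_p\subset K$. Let $X_p$ be the corresponding Bruhat--Tits tree, with base-point $o_p=[\OO_p^2]$. We equip $\X$ with the metric $d(z,w)=\sum_pd(z_p,w_p)$.

An element $g\in J$ has the form
\[
g(x,y)=\left(h(x),\frac{ay+b}{cy+e}\right),\qquad h\in\PGL_2(k),\quad A=\begin{pmatrix}a&b\\c&e\end{pmatrix}\in\GL_2(K),
\]
where $A$ is unique up to a factor in $K^*$. Set $\hbar(g)=h$. The semilinear bijection $\xi\mapsto(A\xi)\circ h^{-1}$ of $K^2$ takes $\OO_p$-lattices to $\OO_{hp}$-lattices. It induces isomorphisms of trees $X_p\to X_{hp}$, which depend only on $g$ and are compatible with composition in~$J$. By \eqref{eq:distance}, we have
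\begin{equation}\label{eq:local}
d(o_{gp},go_p)=v_p(\det A)-2\min_{i,j}v_p(A_{ij}),
\end{equation}
and this vanishes for all but finitely many $p$. We have thus defined an action of $J$ over $P$, and the resulting action on $\X$ is isometric.

\begin{lemma}\label{lem:degree}
For $g\in J$, we have $\frac12d(o,go)\leq\deg(g)\leq\frac12d(o,go)+2$.
\end{lemma}

\begin{proof}
Scale $A$ so that $a,b,c,e$ are polynomials without a common factor, and let $\delta$ be their maximal degree. The sum of \eqref{eq:local} over $p\neq\infty$ is $\deg(\det A)$, and its value at $\infty$ is $2\delta-\deg(\det A)$. Thus $d(o,go)=2\delta$.

Putting the two coordinates of $g$ over a common denominator gives $\deg(g)\leq\delta+2$. A common factor of $ay+b$ and $cy+e$ in $k[x,y]$ divides $a(cy+e)-c(ay+b)=\det A$, so it lies in $k[x]$, divides $a,b,c,e$, and is constant. The second coordinate of $g$ is therefore written in lowest terms. As it is also a quotient of two polynomials of degree at most $\deg(g)$, we get $\delta\leq\deg(g)$.
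\end{proof}

\begin{lemma}\label{lem:elliptic}
Every algebraic element $g\in J$ has a fixed point in $\X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, there is $C$ with $d(o,g^no)\leq C$ for all $n\in\Z$. By Remark~\ref{rem:orbits}, it suffices to find a fixed point in $\X_O$ for each $\langle g\rangle$-orbit $O\subset P$. If $O$ is finite and $p\in O$, then the stabiliser of $p$ in $\langle g\rangle$ has a bounded orbit in the tree $X_p$, hence a fixed point, and Remark~\ref{rem:spread} applies.

If $O$ is infinite, enumerate it as $p_i=g^ip_0$, where $p_0$ is chosen so that $go_{p_i}=o_{p_{i+1}}$ for all $i<0$. The family of vertices $w_{p_i}=g^io_{p_0}$ is $g$-invariant and agrees with $o$ for $i\leq0$. So it agrees with $g^no$ for $i\leq n$, which gives $\sum_{i\leq n}d(o_{p_i},w_{p_i})\leq C$ for all $n$. The terms of this sum are integers, so only finitely many are non-zero, and $w\in\X_O$.
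\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remarks~\ref{rem:field} and~\ref{rem:Cantat}, we may assume $G<J$. By Lemma~\ref{lem:elliptic}, the action of $G$ on $\X$ is purely elliptic. Since actions on trees are decent, Theorem~\ref{thm:decent} provides $z\in\X$ fixed by $G$. For every $g\in G$ we then have $d(o,go)\leq2d(o,z)$, and so $\deg(g)\leq d(o,z)+2$ by Lemma~\ref{lem:degree}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We return to an arbitrary action as in Theorem~\ref{thm:decent}. Its hypothesis passes to subgroups, so we only need to check the two items of Definition~\ref{def:decent} for $G$ itself. The first one is formal.

\begin{lemma}\label{lem:finite}
If $G$ has a finite orbit $Y\subset\X$, then it has a fixed point in $\X$.
\end{lemma}

\begin{proof}
Let $Y_p=\{w_p\mid w\in Y\}$. The set $E$ of points $p$ with $|Y_p|>1$ is finite and $G$-invariant. The elements of $Y$ have a common restriction to $P\setminus E$, and it is fixed by $G$. For $p\in E$, the group $G_p$ preserves the finite set $Y_p$, so it fixes a point of $X_p$. Remark~\ref{rem:spread} now supplies the coordinates over $E$.
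\end{proof}

\subsection{Biregularity}

\begin{defin}[{\cite[Definition~4.3]{LPU}}]
Fix $z\in\X$. An element $g\in G$ is \emph{biregular over} $p\in P$ if $gz_p=z_{gp}$. The remaining points of $P$ form a finite set $\Sing(g)$.
\end{defin}

\begin{remark}\label{rem:two}
Any two of the following statements imply the third: $g$ is biregular over $p$; $f$ is biregular over $gp$; $fg$ is biregular over $p$. In particular, if $t$ fixes $z$, then $\Sing(t)=\emptyset$ and $\Sing(tg)=\Sing(g)$.
\end{remark}

\begin{lemma}\label{lem:single}
Suppose that the action of $G$ on $\X$ is purely elliptic, that $t\in G$ fixes $z$, and that $r\in P$ has infinite $\langle t\rangle$-orbit. If $g\in G$ moves $r$ and is biregular over every point of $\langle g\rangle r\setminus\{r\}$, then $g$ is biregular over $r$.
\end{lemma}

\begin{proof}
Suppose first that $\langle g\rangle r$ is infinite. A fixed point of $g$ in $\X$ agrees with $z$ at $g^{-n}r$ and $g^nr$ for large $n$. Hence $g^{2n}$ is biregular over $g^{-n}r$. Since $g$ is biregular over $g^ir$ for all $i\neq0$, Remark~\ref{rem:two} shows that it is biregular over $r$.

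Suppose now that $\langle g\rangle r$ has finite cardinality $m\geq2$. Then $\hbar(g^m)$ is trivial, as it fixes three points: $r$, $gr$, and a fixed point of $\hbar(g)$. Choose $n\geq1$ so large that $t^{ni}r\notin\Sing(g^m)$ for all $i\neq0$. The element $t^ng^m$ acts on $P$ as $t^n$, and $\Sing(t^ng^m)=\Sing(g^m)$, so the first paragraph applies to it. Thus $g^m$ is biregular over $r$, and by Remark~\ref{rem:two} so is $g$.
\end{proof}

\subsection{Congruence subgroups}

The next lemma concerns only the action of $\PGL_2(k)$ on $P$.

\begin{lemma}\label{lem:congruence}
Let $H<\PGL_2(k)$ be finitely generated, let $t\in H$, and let $r\in P$ have infinite $\langle t\rangle$-orbit. Then $H$ has a normal subgroup $N$ of finite index with the following property. For every $f\in N$ and every finite set $B\subset P$, there are $u\in\langle t\rangle$ and a set $D\subset P$ containing $r$ such that
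\begin{enumerate}
\item[(i)] $D\cap B\subseteq\{r\}$ and $uD\cap B=\emptyset$, and
\item[(ii)] $D$ is preserved by $u^{-1}f^{-1}uf$ and by a non-trivial power of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $H$ by its preimage in $\SL_2(k)$, and $t$ by a lift. Choose coordinates with $r=[1:0]$, and let $c(h)$ denote the lower left entry of a matrix $h$. Thus $hr=r$ if and only if $c(h)=0$. Let $R\subset k$ be a finitely generated subring such that $H<\SL_2(R)$ and $c(t)$ is a unit of $R$. Pick a maximal ideal $\m$ of $R$ and let $N$ be the kernel of $H\to\SL_2(R/\m)$. It has finite index by Section~\ref{sec:rings}.

For an ideal $I$ of $R$, consider the subgroup $H(I)=\{h\in H\mid c(h)\in I\}$. It contains the stabiliser of $r$, so for $h\in H$ we have
\begin{equation}\label{eq:class}
hr\in H(I)r\iff c(h)\in I.
\end{equation}

Now let $f$ and $B$ be given. By \eqref{eq:class} and Krull's theorem, there is $j\geq1$ with $H(\m^j)r\cap B\subseteq\{r\}$. Since $R/\m^j$ is finite, some $u=t^n$ with $n\geq1$ lies in $H(\m^j)$. By the Cayley--Hamilton theorem,
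\[
u=at+b\cdot1\qquad\text{for some }a,b\in R.
\]
Then $c(u)=a\,c(t)$, so $a\in\m^j$, and $a\neq0$ because $ur\neq r$. We set
\[
D=H(a\m)r.
\]

Both $D$ and $uD$ are contained in $H(\m^j)r$. Since $a\neq0$ and $c(t)\notin\m$, we have $c(u^{-1})=-a\,c(t)\notin a\m$. By \eqref{eq:class}, this means that $r\notin uD$, which proves (i).

Since $f\equiv1\pmod\m$, we have
\[
uf-fu=a(tf-ft)\equiv0\pmod{a\m},
\]
and so $u^{-1}f^{-1}uf\in H(a\m)$. Finally, let $\ell>0$ be the characteristic of $R/\m$. Both $\ell a$ and $a^2$ lie in $a\m$, so by the binomial formula $u^\ell\equiv b^\ell\cdot1\pmod{a\m}$. Hence $u^\ell\in H(a\m)$, which proves (ii).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:decent}]
Let $G$ be finitely generated, with purely elliptic action on~$\X$. By Lemma~\ref{lem:finite} and Remark~\ref{rem:orbits}, it suffices to find, for each $G$-orbit $O\subset P$, a finite index subgroup of $G$ with a fixed point in $\X_O$. If $O$ is finite, we take the kernel of the action on $O$. It is finitely generated and purely elliptic on each $X_p$ with $p\in O$, so it has a fixed point in each of them.

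Let $O$ be infinite. By Schur's theorem, there is $t\in G$ with $\hbar(t)$ of infinite order. It has at most two periodic points in $P$, so some $r\in O$ has infinite $\langle t\rangle$-orbit. We consider biregularity with respect to a fixed point $z\in\X$ of $t$. Let $N\lhd G$ be the preimage of the subgroup given by Lemma~\ref{lem:congruence} for $\hbar(G)$, $\hbar(t)$, and $r$.

We claim that every $f\in N$ is biregular over $r$. Take $u\in\langle t\rangle$ and $D$ as in Lemma~\ref{lem:congruence} for $B=\Sing(f)$, and let $g=u^{-1}f^{-1}uf$, so that
\[
(fu)\,g=uf.
\]
Let $p\in D$. By (ii) we have $ugp\in uD$, so by (i) the element $fu$ is biregular over $gp$. By Remark~\ref{rem:two}, $g$ is biregular over $p$ if and only if $uf$ is, that is, if and only if $f$ is. Hence, using (i) again,
\begin{equation}\label{eq:sing}
\Sing(g)\cap D=\Sing(f)\cap D\subseteq\{r\}.
\end{equation}
If $gr=r$, we multiply $g$ on the left by a non-trivial power of $t$ preserving $D$, which does not change $\Sing(g)$. Now $g$ moves $r$, preserves $D$, and satisfies \eqref{eq:sing}. By Lemma~\ref{lem:single} it is biregular over $r$, and by \eqref{eq:sing} so is $f$. This proves the claim.

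The claim says that $z_{fr}=fz_r$ for all $f\in N$. So $N$ fixes the restriction of $z$ to $Nr$. Being normal, $N$ also fixes the restriction of $sz$ to $sNr=Nsr$, for each $s\in G$. As $N$ has finite index, $O$ is a disjoint union of finitely many such sets $Nsr$, and the corresponding restrictions together form a fixed point of $N$ in $\X_O$.
\end{proof}

\end{document}
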